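# Rigidity of weighted homogeneous threefold singularities, and cylinders in del Pezzo hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weighted homogeneous hypersurface in $\mathbb A^4$ with an isolated singularity admits a nontrivial $\mathbb G_a$-action if and only if its equation can be written as $xy+g(z,t)$. This proves the conjecture of Dubouloz, Kim, Kishimoto and Won on anticanonical polar cylinders in quasi-smooth del Pezzo hypersurfaces of arbitrary index. It also gives a local obstruction to $\mathbb G_a$-actions on arbitrary affine threefolds.

## 1. Introduction

We work over $\mathbb C$. An affine variety is *rigid* if it has no nontrivial $\mathbb G_a$-action. Equivalently, its coordinate ring has no nonzero locally nilpotent derivation (LND).

Let $f\in\mathbb C[x_0,\dots,x_3]$ be weighted homogeneous of degree $d$ for positive weights $a_0,\dots,a_3$. Suppose that $V=\{f=0\}$ is singular exactly at the origin, and let $S\subset\mathbb P(a_0,\dots,a_3)$ be the corresponding quasi-smooth surface. If $S$ is a well-formed del Pezzo surface, then $\mathbb G_a$-actions on $V$ correspond to *anticanonical polar cylinders* [KPZ1]. These are open sets $S\setminus\operatorname{Supp}B\cong Z\times\mathbb A^1$ with $0\le B\sim_{\mathbb Q}-K_S$.

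The rigidity problem for $V$ had been solved in the following cases.

* Smooth del Pezzo surfaces of degree 1 and 2, by Kishimoto, Prokhorov and Zaidenberg [KPZ2].
* Smooth cubic surfaces and Du Val del Pezzo surfaces, by Cheltsov, Park and Won [CPW1, CPW2].
* Pham–Brieskorn polynomials $\sum x_i^{n_i}$, by Chitayat and Dubouloz [CDu].
* Well-formed surfaces of index $\sum a_i-d=1$, by Kim, Kim and Won [KKW2].
* Various infinite series and sporadic families of higher index; see [KKW1] and [DKKW, §3].

On this evidence, Dubouloz, Kim, Kishimoto and Won conjectured that a well-formed del Pezzo surface $S$ as above has an anticanonical polar cylinder exactly when $d$ is the sum of two of the weights [DKKW, Conjecture 3.8]. We prove this without assuming well-formedness.

**Theorem A.** *The following are equivalent.*

1. *$V$ admits a nontrivial $\mathbb G_a$-action.*
2. *The quadratic part of $f$ has rank at least two.*
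3. *$d=a_i+a_j$ for some $i\ne j$.*
4. *After a graded change of coordinates, $f=xy+g(z,t)$.*

**Corollary B.** *Let $S\subset\mathbb P(a_0,\dots,a_3)$ be a quasi-smooth well-formed del Pezzo hypersurface of degree $d$ that is not a linear cone. Then $S$ contains an anticanonical polar cylinder if and only if $d=a_i+a_j$ for some $i\neq j$.*

Linear cones are weighted projective planes, and always contain such a cylinder. In the next two corollaries, the quadratic part of $f$ has rank at most one.

**Corollary C.** *Every automorphism of $V$ is graded, and $\operatorname{Aut}V$ is a finite extension of $\mathbb G_m$.*

**Corollary D.** *An irreducible affine threefold is rigid as soon as one of its completed local rings is isomorphic to $\mathbb C[[x_0,\dots,x_3]]/(f+\text{terms of higher weight})$.*

**Method.** An LND gives a linear system of non-log-canonical anticanonical $\mathbb Q$-divisors whose fixed part supports no principal divisor. This is the starting point of [CPW1]. Instead of estimating these divisors surface by surface, we apply Nadel vanishing to twice such a divisor. This produces an integral anticanonical curve with a node at the bad point, and intersecting with its two branches gives a contradiction (§8).

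The obstacle to this argument is the set of fixed components with coefficient greater than $1/2$. We control it by a weighted version of Pukhlikov's cone construction [P] (§4) and by a conic bundle argument (§7). The only earlier case of Theorem A that we use is the rigidity of cones over smooth cubic surfaces [CPW1].

## 2. Notation and a reduction

In Theorem A, (2) implies (4) by the graded splitting lemma. Condition (4) implies (3), and it implies (1) by means of the LND $x\partial_z-g_z\partial_y$. So **we assume from now on that the quadratic part of $f$ has rank at most one**, and we show that (1) and (3) fail.

Take $\gcd(a_0,\dots,a_3)=1$. We normalize weights so that $\operatorname{wt}f=1$, and put
$$q_i=a_i/d,\qquad q_0\le q_1\le q_2\le q_3,\qquad \iota=q_0+q_1+q_2+q_3-1 .$$
The weight of a variable $x$ is also written $q_x$. Let $A=\bigoplus A_m=\mathbb C[V]$, which is a normal domain, and let $V^\circ=V\setminus0$. The residue 3-form on $V^\circ$ has weight $\iota$.

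All divisors on $V$ are assumed $\mathbb G_m$-invariant. A *coordinate* is a homogeneous polynomial with nonzero linear part; it can be taken as one of the variables.

Let $\mathfrak m=(x_0,\dots,x_3)$. Either $f\in\mathfrak m^3$, or we may assume that its quadratic part is the square of one variable. Since the singularity is isolated, the following hold.

* **(Q1)** For every variable $x_i$ with $x_i^2$ not in $f$, some monomial $x_i^kx_j$ with $k\ge2$ occurs in $f$. Here $j=i$ is allowed.
* **(Q2)** If $f$ has no monomial in $x_i,x_j$ alone, then for each of the other two variables $x_l$ it has a monomial $x_i^ax_j^bx_l$.
* **(Q3)** For every coordinate $w$, the polynomial $f|_{w=0}$ is nonzero and squarefree.

By (Q1), all $q_i\le 1/2$, with at most one equality. So (3) fails. Also $q_0+2q_2\le1$ by (Q1), and $q_1\le 1/3$ by (Q3) applied to $x_0$. Hence
$$\iota\le q_3,\qquad \iota<q_0+q_1. \tag{2.1}$$
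If $f\in\mathfrak m^3$, then $q_0+2q_3\le1$ by (Q1). Moreover $q_1+2q_2\le1$: this is clear if $q_2\le1/3$ and follows from (Q2) otherwise. Thus
$$2\iota\le q_0+q_1\qquad\text{if } f\in\mathfrak m^3. \tag{2.2}$$

**Suppose, for a contradiction, that $A$ has a nonzero LND $\partial$.** We use the following standard facts [F]. We may take $\partial$ homogeneous. Its kernel $K$ is graded, factorially closed, and of transcendence degree 2. There is a homogeneous *local slice*, that is, an element $t$ with $0\ne\partial t\in K$. For any local slice, $A_{\partial t}=K_{\partial t}[t]$.

The next reduction uses the device of raising an exponent, as in [CDa].

**Lemma 2.1.** *We may assume:*

**(R)** *Either $q_0\le1/12$, or every prime power that divides the denominator of one $q_i$ also divides the denominator of another.*

*Proof.* If the second alternative fails, some prime $\ell$ divides the degrees of all variables except one, say $x$. Then $f$ is a polynomial in $x^\ell$, and $x$ divides every homogeneous element whose degree is prime to $\ell$.

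Substitute $x=x'^{\,n}$. The resulting ring $A'$ again has an isolated singularity, with quadratic part of rank at most one. For large $n$ it has $q_0\le 1/12$. It suffices to show that $A'$ is not rigid.

If $\partial x=0$, extend $\partial$ by $\partial x'=0$. Otherwise all degrees in $K$ are divisible by $\ell$, because $K$ is factorially closed. A homogeneous local slice then has degree prime to $\ell$, so it is divisible by $x$. Hence $x$ is itself a local slice. With $a=\partial x$ we get $A'_a=K_a[x']$, and $a^k\,\partial/\partial x'$ is an LND of $A'$ for large $k$. ∎

We assume (R). By [CPW1], $V$ is not the cone over a smooth cubic surface.

## 3. The divisor attached to $\partial$

Write $\operatorname{ld}(\nu)$ for the log discrepancy of a divisorial valuation $\nu$, extended homogeneously to positive multiples.

**Lemma 3.1.** *We have $\iota>0$. There is a divisorial valuation $\nu$, whose centre is invariant and meets $V^\circ$, such that*
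$$\operatorname{ld}(\nu)<\iota\,\nu(h)/\operatorname{wt}h$$
*for every nonconstant homogeneous $h\in K$.*

*Proof.* After inverting a homogeneous element of $K$, the ring $A$ becomes $C[\lambda^{\pm1},t]$. Here $t$ is a homogeneous local slice, $C[\lambda^{\pm1}]$ is the localized kernel, and $\lambda$ is homogeneous of positive weight. The ring $C$ has weight 0 and defines a smooth curve with an étale coordinate $c$. Units lie in the kernel, so the residue form is
$$\varphi\,dc\wedge\frac{d\lambda}{\lambda}\wedge\frac{dt}{t},\qquad \varphi=(\text{unit})\cdot t,\quad \operatorname{wt}\varphi=\iota .$$

Let $e=\max_i(\deg_t x_i)/q_i>0$. Let $\nu$ be the monomial valuation that is trivial on $C$ and has $\nu(\lambda)=e\operatorname{wt}\lambda$ and $\nu(t)=e\operatorname{wt}t-1$. For homogeneous $g$ we have $\nu(g)=e\operatorname{wt}g-\deg_tg$. Thus $\min_i\nu(x_i)=0$, and the centre of $\nu$ is invariant and meets $V^\circ$.

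Since $V^\circ$ is smooth, $0<\operatorname{ld}(\nu)=\nu(\varphi)=e\iota-1$. On the other hand $\nu(h)=e\operatorname{wt}h$. ∎

Let $\Phi$ be the finite set of prime divisors on which all homogeneous elements of $K$ of positive weight vanish.

**Lemma 3.2.** *If $g\in A$ is homogeneous and nonconstant, some component of $\operatorname{div}g$ is not in $\Phi$.*

*Proof.* Suppose not. Choose a homogeneous $h\in K$ algebraically independent of $g$. Let $a/b>0$ be the minimum of $\operatorname{ord}_\Gamma h/\operatorname{ord}_\Gamma g$ over the components $\Gamma$ of $\operatorname{div}g$. Then $h^b/g^a$ lies in $A$ and divides $h^b$, so it lies in $K$. It is nonconstant and does not vanish on some $\Gamma\in\Phi$, a contradiction. ∎

Choose a weight $n$ such that the fixed components of the linear system $K_n$ are exactly the members of $\Phi$. For general $h_1,\dots,h_k\in K_n$, with $k$ large, put
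$$D=\frac{\iota}{nk}\sum_{i=1}^k\operatorname{div}h_i .$$
This divisor has weight $\iota$, and $\nu(D)>\operatorname{ld}(\nu)$. Its components outside $\Phi$ have coefficient at most $1/2$. The coefficient $b_\Gamma$ of $\Gamma\in\Phi$ does not depend on the $h_i$.

Whenever we consider finitely many prime divisors outside $\Phi$, we choose the $h_i$ so that none of them is a component of $D$. Define
$$M=\sum_{b_\Gamma>1/2}\Gamma .$$

## 4. Bounds on the coefficients

Let $R\subset V$ be a prime divisor. For a one-dimensional orbit $O$ in its normalization, let $r_O$ be the order of the stabilizer. For homogeneous rational functions $\varphi$ on $R$, the sum $\sum_O\operatorname{ord}_O(\varphi)/r_O$ is a fixed positive multiple of $\operatorname{wt}\varphi$. Rescale the numbers $1/r_O$ to numbers $|O|$ with
$$\sum_O\operatorname{ord}_O(\varphi)\,|O|=\operatorname{wt}\varphi .$$

A $\mathbb Q$-divisor $E$ not containing $R$ can be pulled back to the punctured normalization, because $V^\circ$ is smooth. Put
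$$\mu_R(E)=\sum_O\operatorname{ord}_O(E)\,|O| .$$
This is additive in $E$ and nonnegative for effective $E$. We have $\mu_R(\operatorname{div}g)=\operatorname{wt}g$. In particular, $\mu_R(D)=\iota$ for $R\notin\Phi$.

Let $w$ be a coordinate. Factor $f|_{w=0}=\prod F_j$ into irreducibles, and put $T_j=\{w=F_j=0\}$ and $\delta_j=\operatorname{wt}F_j$. Then $\sum\delta_j=1$, and $\mu_{T_j}(T_i)=\delta_i$ for $i\neq j$. If $g$ vanishes to order $m$ along $T_j$, applying $\mu_{T_j}$ to $\operatorname{div}(g/w^m)$ gives
$$\mu_{T_j}(\operatorname{div}g-mT_j)=\operatorname{wt}g+m(1-q_w-\delta_j). \tag{4.1}$$

**Lemma 4.1.** *Write $D=\sum m_jT_j+D'$, where $D'$ contains no $T_j$, and put $\bar m=\sum m_j\delta_j$. Then*
$$\mu_{T_j}(D')=\iota+m_j(1-q_w)-\bar m,\qquad \bar m\le\iota .$$
*If $f\in\mathfrak m^3$, the union of the components of $M$ contained in $\{w=0\}$ is smooth.*

*Proof.* The formula follows from (4.1). Some $m_j$ vanishes by Lemma 3.2, so $\bar m\le\iota$.

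Let $f\in\mathfrak m^3$. The product of those $F_j$ with $m_j>1/2$ has weight less than $2\iota\le q_0+q_1$. So each of its monomials is a variable or a power of $x_0$. Being squarefree, this product is a constant or a coordinate. ∎

If $f\in\mathfrak m^4$, then (Q1) gives $q_0+3q_3\le1$, contrary to $\iota>0$. Hence $q_3\geq1/3$. With $z=x_3$, we may therefore choose coordinates so that one of the following holds:

* $f$ is monic in $z$. This is the case $q_3\in\{1/3,1/2\}$.
* $f=wz^2+bz+c\in\mathfrak m^3$, where $x,y,w$ are the other variables and $b,c\in\mathbb C[x,y,w]$.

**Lemma 4.2.** *Let $\Gamma\in\Phi$. In the second case, assume $\Gamma\not\subset\{w=0\}$. Then $b_\Gamma\le\iota/q_3$.*

*Proof.* Project along $z$. The image of $\Gamma$ is dense in a surface $Y=\{\gamma=0\}\subset\mathbb A^3$. By Lemma 3.2, $\operatorname{div}\gamma$ has a component $R\notin\Phi$. Since $b_\Gamma\,\mu_R(\Gamma)\le\iota$, it suffices to show that $\mu_R(\Gamma)\ge q_z$.

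*Suppose that $R$ dominates $Y$.* Let $Q\in\mathbb C(Y)[z]$ be the monic minimal polynomial of $z|_\Gamma$. It is homogeneous of weight at least $q_z$, and $Q|_R\ne0$ since $R\ne\Gamma$.

Modulo $\gamma$, a polynomial $P$ vanishing on $\Gamma$ factors as $QP_1$. By Gauss's lemma, the coefficients of $P_1$ have nonnegative order along every orbit $O$ of the normalization of $R$. Therefore $\operatorname{ord}_O(\Gamma)\ge\operatorname{ord}_O(Q|_R)$. Summing over $O$ gives $\mu_R(\Gamma)\ge\operatorname{wt}Q\ge q_z$.

*Suppose that $R$ does not dominate $Y$.* Then we are in the second case, and $R$ is the cylinder over the orbit closure of a point $(x^0,y^0,0)\in Y$. Its normalization is a plane with $z$ as one coordinate. On this plane, $\Gamma$ cuts out a homogeneous polynomial of weight $\mu=\mu_R(\Gamma)$. Assume $\mu<q_z$. Then this polynomial does not involve $z$, so $\Gamma\cap R$ lies in the $z$-axis.

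Near the $z$-axis, $x,y$ are local coordinates on $V\cap\{z=1\}$. There $\Gamma$ has an equation $\varphi(x,y)$, possibly a unit, which is an eigenfunction of the stabilizer. So the weights of its monomials are congruent modulo $q_z$. Its part of weight $\mu$ satisfies $\varphi_\mu(x^0,y^0)\neq0$. Since $\mu<q_z$, this is the part of lowest weight.

Choose points $(x_n,y_n,w_n,z_n)\in\Gamma$ with $(x_n,y_n,w_n)\to(x^0,y^0,0)$. Necessarily $z_n\to\infty$. Rescaling these points to $z=1$ gives
$$0=z_n^{\mu/q_z}\,\varphi\big(x_nz_n^{-q_x/q_z},\,y_nz_n^{-q_y/q_z}\big)\longrightarrow\varphi_\mu(x^0,y^0),$$
a contradiction. ∎

**Corollary 4.3.** *All coefficients of $D$ are at most 1.*

*Proof.* By (2.1) and Lemma 4.2, we need only consider $f\in\mathfrak m^3$ and $\Gamma=\{w=F_j=0\}$. If $\delta_j<q_1$, then $F_j$ is a scalar multiple of $x_0$, and we exchange the roles of $w$ and $x_0$. So we may assume $\delta_j\ge q_1$. Lemma 4.1 and (2.2) give $b_\Gamma\le\iota/q_1\le1$. ∎

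## 5. Lifting sections

By Corollary 4.3, the centre of $\nu$ on $V^\circ$ is not a divisor. So it is the orbit of a point $p$. Let $G$ be the stabilizer of $p$, a cyclic group of order $r$.

Let $U$ be a *slice* at $p$: the smooth surface germ obtained by fixing the value of a variable that is nonzero at $p$. We use the same letters for divisors and for their restrictions to $U$.

The map $\mathbb G_m\times U\to V^\circ$ is étale. Hence the pair formed by $U$ and $\iota/n$ times the linear system $K_n$ is not log canonical at $p$. Fix a divisorial valuation $\nu_0$ over $U$, centred at $p$, such that
$$\nu_0(D)>\operatorname{ld}(\nu_0)\quad\text{for every choice of }D. \tag{5.1}$$

Recall that every $\varphi$ in the multiplier ideal $\mathcal J(cD)$ satisfies $v(\varphi)>c\,v(D)-\operatorname{ld}(v)$ for all divisorial valuations $v$.

**Lemma 5.1.** *Let $c>0$ be rational, and let $m\in\frac1d\mathbb Z$ satisfy $m>(c-1)\iota$. Let $\varphi\in\mathcal O_{U,p}$ transform under $G$ like an element of weight $m$, and be divisible by the local equation of $\lfloor cD\rfloor$. Then there is $g\in A_m$ with $g|_U-\varphi\in\mathcal J(U,cD)$.*

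*Proof.* Put $\mathcal J=\mathcal J(V^\circ,cD)$. We first show $H^1(V^\circ,\mathcal J)_m=0$. This is Nadel vanishing [L, §9.4] on the orbifold $[V^\circ/\mathbb G_m]$, whose canonical bundle has weight $-\iota$.

Explicitly, take a log resolution $\pi:\tilde V\to V^\circ$ obtained by blowing up orbits, and let $\tilde S=\tilde V/\mathbb G_m$. By local vanishing, the group in question is $H^1(\tilde S,L)$, where $L$ is the weight $m$ part of the direct image of $\mathcal O(K_{\tilde V/V^\circ}-\lfloor c\pi^*D\rfloor)$. As a Weil divisor,
$$L\equiv K_{\tilde S}+\Delta+(m+\iota-c\iota)H .$$
Here $H$ is the nef and big class of weight 1, and $\Delta\ge0$. The pullback of $K_{\tilde S}+\Delta$ is at most $K_{\tilde V}+\{c\pi^*D\}$, so $(\tilde S,\Delta)$ is klt. Kawamata–Viehweg vanishing applies.

The sheaf $\mathcal O(-\lfloor cD\rfloor)/\mathcal J$ is supported on finitely many orbits. The function $\varphi$ defines a section of weight $m$ of this sheaf, supported on the orbit of $p$. By the vanishing, this section lifts to $H^0(V^\circ,\mathcal O(-\lfloor cD\rfloor))_m\subset A_m$. ∎

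**Corollary 5.2.** *The order $r$ is one of the $a_i$. In suitable coordinates, $p$ lies on a coordinate axis.*

*Proof.* Apply Lemma 5.1 with $c$ slightly less than 1, $m=r/d$ and $\varphi=1$. By (5.1), we get an element of degree $r$ that is nonzero at $p$. The variables that are nonzero at $p$ have degrees divisible by $r$, so one of them has degree $r$. Subtract multiples of its powers from the others. ∎

## 6. The weights when $\iota>q_3/2$

**Lemma 6.1.** *If $\iota>q_3/2$, there are coordinates $s,t,y,z$ with $q_y\le q_z$ such that*
$$f=\sigma z^2+ty^2+b_1z+b_2y+c,\qquad b_1,b_2,c\in\mathbb C[s,t], \tag{6.1}$$
*and one of the following holds.*

* *$\sigma=1$. Moreover $\iota\le q_y$, or $(q_t,q_s,q_y,q_z)=\frac1{18}(4,6,7,9)$.*
* *$\sigma=s$ and $q_s\le q_t$. Moreover $\iota\le\frac34q_y$, or $(q_s,q_t,q_y,q_z)=\frac1{15}(3,5,5,6)$.*

*Proof.* Put $\tau(q)=(1-q)/2$.

**Step 1.** *If $q_0+q_1>1/2$, the weights are $\frac1{15}(3,5,5,6)$, $\frac1{18}(4,6,7,9)$ or $\frac1{23}(5,7,8,9)$.*

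Here $q_0>1/6$, $q_1>1/4$ and $q_0+3q_1>1$. By (Q1), each of $q_1,q_2,q_3$ is $1/2$ or has the form $\tau(q_j)$. The only periodic point of $\tau$ is $1/3$, and $\tau(1/2)=1/4$ is too small. So those of $q_1,q_2,q_3$ that differ from $1/2$ and $1/3$ form an initial segment of $\tau q_0,\tau^2q_0,\tau^3q_0$.

None of these is repeated. Otherwise (Q2) would give $q_0=q_1$, and hence $q_0=1/3$. If $\tau^2q_0$ occurs, then $q_0+q_1>1/2$ gives $q_0>1/5$. Applying (Q1) to $x_0$ now leaves:

| $q_0$ | possible further weights besides $1/2$ and $1/3$ |
|---|---|
| $1/3$ | none |
| $1/4$ | $3/8,\ 5/16,\ 11/32$ |
| $1/5$ | $2/5$ |
| $2/9$ (and $1/3$ occurs) | $7/18,\ 11/36$ |
| $3/13$ (and $4/13$ occurs) | $5/13,\ 4/13,\ 9/26$ |
| $5/23$ (and $8/23$ occurs) | $9/23,\ 7/23,\ 8/23$ |

Condition (R) leaves the three stated systems and the cubic surface, which we have excluded.

**Step 2.** *The lemma holds if $q_2>1/3$, or if $q_1=q_2=1/3<q_3$.*

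Put $y=x_2$ and $z=x_3$. In the second case, first remove $y^3$ from $f$ by a linear change of $x_1,x_2$. Then $f$ has degree 2 in $(y,z)$. We obtain (6.1) as follows.

* If $q_3=1/2$, complete the square in $z$. The coefficient of $y^2$ is then a coordinate $t$, by (Q1).
* If $q_2<q_3<1/2$, then (Q1) shows that the coefficients of $z^2$ and $y^2$ are coordinates $s,t$ of weights $q_0<q_1$. The coefficient of $yz$ has intermediate weight, so it is divisible by $s$. Complete the square.
* If $q_2=q_3$, then $q_0=q_1$ by (Q2). The part of degree 2 in $(y,z)$ is a pencil of binary quadratic forms without common zero. Diagonalize it.

Suppose $q_0+q_1\le1/2$. If $\sigma=1$, then $\iota=q_s+q_t/2\le(1-q_t)/2=q_y$. If $\sigma=s$, then $\iota=(q_s+q_t)/2\le1/4\le\frac34q_y$. If $q_0+q_1>1/2$, use Step 1 and note that $\iota=\frac34q_y$ for $\frac1{23}(5,7,8,9)$.

**Step 3.** *No other case occurs.*

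Otherwise $q_0+q_1\le1/2$ by Step 1, and $q_2\le1/3$. The hypothesis of the lemma reads
$$q_0+q_1+q_2+q_3/2>1. \tag{6.2}$$
Thus $2q_2+q_3>1$. Also $q_0+2q_2>3/4$, which gives $q_0+3q_2>1$. So (Q1) for $x_2$ forces $q_2=1/3<q_3$, and hence $q_1<1/3$.

Now $q_3\in\{1/2,\tau q_0,\tau q_1\}$, and (6.2) gives $q_0+q_1>5/12$. In particular $q_0>1/12$. Inequality (6.2) also gives $q_0+4q_1>1$ and $3q_1+q_3>1$. So (Q1) for $x_1$ leaves
$$q_1\in\{\tau q_3,\ 1/4,\ 2/9,\ (1-q_0)/3\}.$$
Finally, (Q1) for $x_0$ and (6.2) leave:

| $q_3$ | $q_1$ | $q_0$ |
|---|---|---|
| $1/2$ | $1/4$ | $1/4,\ 2/9,\ 1/5,\ 3/16$ |
| $1/2$ | $2/9$ | $2/9,\ 1/5$ |
| $1/2$ | $(1-q_0)/3$ | $2/9,\ 1/5,\ 2/11,\ 1/6,\ 1/7,\ 2/15$ |
| $3/8$ | $1/4$ | $1/4$ |
| $7/18$ | $7/27$ | $2/9$ |
| $\tau q_0$ | $\tau^2q_0$ | $1/5,\ 3/17$ |

With $q_2=1/3$, each of these violates (R). ∎

We call $\frac1{18}(4,6,7,9)$ and $\frac1{15}(3,5,5,6)$ the *exceptional weights*.

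## 7. The divisor $M$ has normal crossings at $p$

**Proposition 7.1.** *There are local coordinates $u,v$ on $U$, both eigenfunctions of $G$, with $M\subset\{uv=0\}$.*

Equivalently, $M$ has at most two branches at $p$, and they are smooth, transversal and $G$-invariant. This does not depend on the slice.

If $\iota\le q_3/2$, then $M$ is empty or smooth by Lemmas 4.2 and 4.1. So for the rest of this section we assume $\iota>q_3/2$ and use (6.1).

### 7.1. The conic bundle

Let $\Pi=V\cap\{s=t=0\}$. It is the $y$-axis if $\sigma=1$ and a plane if $\sigma=s$. Call $\Pi$ *free* if $\sigma=s$ and $\Pi\notin\Phi$. When $\sigma=1$, terms $\kappa\Pi$ in divisors below are to be omitted.

Homogenizing (6.1) in $(y,z)$ gives a conic bundle
$$X\subset\mathbb P^2\times(\mathbb A^2_{s,t}\setminus0),\qquad X\setminus X_\infty=V\setminus\Pi .$$
The divisor at infinity $X_\infty=\{\sigma z^2+ty^2=0\}$ is smooth, so $X$ is smooth. Consequently its fibres are smooth conics or pairs of distinct lines.

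For an irreducible homogeneous $P\in\mathbb C[s,t]$, we call $\operatorname{div}_XP$ the *fibre over $P$*. It is *split* if it has two components $F_P,F_P'$. Intersection numbers with vertical divisors are taken over the generic point of $\{P=0\}$. Thus $F_P\cdot F_P'=F_P\cdot X_\infty=1$ and $F_P^2=-1$. A section is transversal to every fibre and avoids its singular point.

Let $\bar E$ denote the closure in $X$ of $E\setminus\Pi$. A homogeneous $h$ has degree at most $\operatorname{wt}h/q_y$ in $(y,z)$. Therefore
$$\bar D\sim_{\mathbb Q}NX_\infty,\qquad N\le\iota/q_y .$$

Let $\bar E$ be an effective horizontal divisor of degree $e$ on the generic fibre. Label the split fibres so that $k_P=\bar E\cdot F_P-\bar E\cdot F'_P\ge0$. Then
$$2\bar E+\sum k_PF_P\sim eX_\infty,\qquad\text{and}\qquad \bar E+\sum\tfrac{k_P}2F_P\sim\tfrac e2X_\infty\ \text{ if $e$ is even}. \tag{7.1}$$
Indeed, the two sides agree on the generic conic and have the same degree on every vertical component. So they differ by whole fibres, which are principal.

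Sections of $\mathcal O(X_\infty)$ are polynomials $\alpha y+\beta z+\gamma$ with $\alpha,\beta,\gamma\in\mathbb C[s,t]$. If $\sigma=1$, every section of $\mathcal O(eX_\infty)$ is a regular function on $V$, by normality.

Suppose $q_y<q_z$, and let $p_y$ be the point $y=1$ of the $y$-axis. On the slice $y=1$, the functions $s,z$ are local coordinates at $p_y$. Let $\rho$ be the monomial valuation with
$$\rho(s)=q_s,\qquad \rho(z)=q_z-q_y,\qquad\text{so that }\rho(sz)=\iota .$$
Near $X_\infty$, where $\zeta=z/y$ is finite, we have local coordinates $s,\zeta$ and $\eta=1/y$. Rescaling such a point to $y=1$ gives the point of the slice with coordinates
$$\big(\eta^{\rho(s)/q_y}s,\ \eta^{\rho(z)/q_y}\zeta\big).$$
This has two consequences. First, in this chart $\bar E\cap X_\infty$ is cut out by the $\rho$-initial form of the local equation of $E$ at $p_y$, evaluated at $(s,\zeta)$. Second,
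$$\iota=Nq_y+\rho(D). \tag{7.2}$$

### 7.2. The components of $M$

**Claim 1.** *If $\Pi$ is free and $p\in\Pi$, the proposition holds.*

The polynomial cut out by $M$ on $\Pi=\operatorname{Spec}\mathbb C[y,z]$ has weight $\mu_\Pi(M)<2\iota\le2q_y$. So it is constant or linear, and $M$ has multiplicity at most one at $p$.

**Claim 2.** *$\bar M$ contains no whole fibre.*

If $\Pi$ is not free, this follows from Lemma 3.2. If $\Pi$ is free, write $\operatorname{div}_VP=E+\kappa\Pi$ with $\kappa\ge1$. By (4.1),
$$\mu_\Pi(E)=\operatorname{wt}P+\kappa(1-q_s-q_t)\ge1-q_t=2q_y\ge2\iota .$$
So $E\not\le M$.

Consider the following condition. By Lemma 6.1 it holds for all nonexceptional weights.

**(H)** If $\sigma=1$, then $N\le1$. If $\sigma=s$, then $N\le3/4$. If $\Pi$ is free, then $\iota\le\frac34q_y$.

**Claim 3.** *Under (H), the horizontal part $E$ of $M$ is zero or a section.*

Suppose that its degree $e$ is at least 2. If $k_P>0$, then $\bar E\cdot F_P\ge2$. The coefficient $m_P$ of $F_P$ in $D$ then satisfies
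$$N=\bar D\cdot F_P>1-m_P .$$
So $m_P>0$, that is, $F_P\in\Phi$. If $\sigma=1$, then (7.1) contradicts Lemma 3.2.

Let $\sigma=s$. Since $e/2<2N\le3/2$, we have $e=2$. Also $m_P>1/4$ whenever $k_P>0$. By (7.1) there is $g=\alpha y+\beta z+\gamma$ with
$$\operatorname{div}g=E+\sum_{k_P>0}F_P+\kappa\Pi .$$
By Lemma 3.2, $\Pi$ is free and $\kappa\ge1$. So $\alpha,\beta\in(s,t)$, and $\operatorname{wt}g\ge q_y+q_s$. Now (4.1) gives
$$\iota=\mu_\Pi(D)>\tfrac14\,\mu_\Pi\Big(E+\sum_{k_P>0} F_P\Big)\ge\tfrac14\big(q_y+q_s+1-q_s-q_t\big)=\tfrac34q_y ,$$
contrary to (H).

### 7.3. Proof of the proposition under (H)

If $p\notin\Pi$, then by Claims 2 and 3 the divisor $M$ consists near $p$ of at most one section and one component of a split fibre. These are smooth and transversal.

By Claim 1, it remains to treat $p\in\Pi$ with $\Pi$ not free.

**Case $q_y=q_z$.** Then $\sigma=s$ and $q_s=q_t$. The inequality $\iota>q_3/2$ gives $q_s>1/5$, so by (Q1) the weights are $\frac18(2,2,3,3)$. The element $-1\in\mathbb G_m$ fixes $s,t$ and acts freely on the generic affine conic. So there is no invariant section. A vertical component through $p$ lies in the hyperplane $z(p)^2s+y(p)^2t=0$, which also contains $\Pi$. Lemma 4.1 finishes this case.

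**Case $q_y<q_z$.** We may assume that $M$ has a component $\Gamma\ne\Pi$. Then
$$N>1/2. \tag{7.3}$$
To see this, we find a component $F\notin\Phi$ of a split fibre with $\bar\Gamma\cdot F=1$; then $N=\bar D\cdot F\geq b_\Gamma$. If $\Gamma$ is vertical, take the other component of its fibre. If $\Gamma$ is a section, apply Lemma 3.2 to (7.1) with $e=1$.

Every branch along $\Pi\setminus0$ of a component of $M$ other than $\Pi$ comes from a point of $\bar M\cap X_\infty$. There are three kinds of such points.

* *Over $st\neq0$.* The branch passes through $p_y$. It contributes binomial factors $z^a-\lambda s^b$, with $\lambda\ne0$ and $\gcd(a,b)=1$, to the $\rho$-initial form of $M$.

* *Over $t=0$.* The fibre has one point at infinity. Either the fibre is smooth and tangent to $X_\infty$ there, or this point is its node. In the first case only the section can pass through the point. In the second, only one line of $\bar M$ can. Either way $\bar M$ is transversal to $X_\infty$. The branch passes through $p_y$ and contributes a single factor $z$.

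* *Over $s=0$.* If $\sigma=1$, the point at infinity $z^2+ty^2=0$ has degree 2. So the fibre is not split and no section passes through this point. If $\sigma=s$, the description is the same as over $t=0$. Along the branch, $z$ has a simple pole and $y$ is regular, so the branch passes through the $z$-axis.

Suppose that $p$ is not on the $y$-axis. Then $\sigma=s$, and only the third kind matters. If no section in $M$ passes through $p$, all components of $M$ through $p$ lie in $\{s=0\}$, and Lemma 4.1 applies.

Otherwise $p$ is on the $z$-axis, and $M\subset\Gamma\cup\Pi$ near $p$, where $\Gamma$ is the section. The function $z|_\Gamma\in\mathbb C(s,t)$ has a simple pole along $s=0$. So for small $\epsilon\neq0$, exactly one point of $\Gamma$ near the axis has $z=1$ and $t=\epsilon$. Locally $\Pi=\{t=0\}$, so $\Gamma$ is smooth and transversal to $\Pi$.

Finally let $p=p_y$. The $\rho$-initial form of $M$ is $s^iz^j$ times a product of binomials, with $i,j\le1$; the factor $s$ can only come from $\Pi$. If there are no binomials, we are done. In any case, (7.2) and (7.3) give
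$$\rho(M)\le2\rho(D)<2\iota-q_y .$$

If $\iota\le q_y$, then $\rho(M)<\rho(s)+\rho(z)$. A binomial factor must then have $a=1$ or $b=1$, and it must be the only factor. So $M$ is smooth.

If $\iota>q_y$, the weights are $\frac1{18}(4,6,7,9)$. In units of $1/18$ we have $\rho(s)=6$, $\rho(z)=2$ and $\rho(M)<9$. An initial form containing a binomial is therefore $(z^3-\lambda s)z^j$ with $j\le1$. The proposition holds in this case too.

### 7.4. The exceptional weights

**Weights $\frac1{18}(4,6,7,9)$.** The monomials $s^3$ and $z^2$ occur in $f$. By Corollary 5.2, $p$ lies on the $y$-axis or the $t$-axis. We may assume that (H) fails, so $1<N\le8/7$.

By (7.2), $\rho(M)<2/18=\rho(z)$. So $M$ does not pass through $p_y$.

Suppose $p$ is on the $t$-axis. If the horizontal part $E$ of $M$ had degree $e\ge4$, every $F_P$ with $k_P>0$ would have $\bar E\cdot F_P\ge3>2N$, and so would lie in $\Phi$. Then (7.1) would contradict Lemma 3.2. Hence $e\le3$. The fibre over $s=0$ is $z^2+ty^2=0$. It is irreducible, singular at $p$, and not contained in $M$. So $2\operatorname{mult}_pM\le3$, and $M$ has multiplicity at most one at $p$.

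**Weights $\frac1{15}(3,5,5,6)$.** Here $f|_{s=0}$ is a binary cubic in $t,y$. So $\operatorname{div}s$ consists of three planes through the $z$-axis, and any of them can be taken as $\Pi$. By Corollary 5.2, $r\in\{3,5,6\}$.

If $r=6$, then $p$ lies on all three planes. One of them is free by Lemma 3.2, and Claim 1 applies.

If $r=5$, choose $\Pi$ through $p$, so that $p$ is on the $y$-axis. Claim 1 or (H) applies unless $N>3/4$. In that case (7.2) gives $\rho(M)<1/30<\rho(z)$, so $p\notin M$.

If $r=3$, then $s(p)\neq0$, and $t,y$ are local coordinates on $U$. Both transform under $G$ like elements of weight $2/15=\iota/2$. By Lemma 4.2, the coefficients of $D$ near $p$ are at most $2/3$. Take $c$ slightly less than $3/2$. Then $\lfloor cD\rfloor=0$ near $p$, and by (5.1) all elements of $\mathcal J(U,cD)$ have $\nu_0>\operatorname{ld}(\nu_0)/2$. Since $\nu_0(ty)\le\operatorname{ld}(\nu_0)$, one of $t,y$ is not in this ideal. Lemma 5.1 then gives a nonzero element of $A_{2/15}=0$. So this case does not occur.

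This proves Proposition 7.1. ∎

## 8. Proof of Theorem A

### 8.1. A nodal anticanonical curve

The next lemma is an equivariant form of Varchenko's adapted coordinates [V].

**Lemma 8.1.** *The coordinates in Proposition 7.1 can be chosen so that some monomial valuation $\nu_1$ in $u,v$, with positive weights, satisfies $\nu_1(D)>\nu_1(uv)$ for every choice of $D$.*

*Proof.* We always have $\nu_0(uv)\le\operatorname{ld}(\nu_0)$. Choose $u,v$ as in Proposition 7.1 with $\nu_0(uv)$ maximal. Let $\nu_1$ have coprime weights $(a,b)$ proportional to $(\nu_0(u),\nu_0(v))$, and suppose $\nu_1(D)\le a+b$.

Let $E$ be the exceptional curve of the weighted blow-up, and let $\tilde D$ be the strict transform of $D$. The coefficient of $E$ in the log pullback of $D$ is at most 1. By (5.1), the centre of $\nu_0$ is a point of $E$ at which $E+\tilde D$ is not log canonical. This is not a torus-fixed point, since $\nu_0(v^a/u^b)=0$.

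By inversion of adjunction, $E\cdot\tilde D>1$ at this point. So the initial form of $D$ contains a factor $v^a-\lambda u^b$ with exponent greater than 1, where $\lambda\neq0$ and $\nu_0(v^a-\lambda u^b)>\nu_0(v^a)$. Hence
$$ab+\tfrac12\nu_1(M)<a+b .$$
Up to symmetry $a=1$, and then $\nu_1(M)<2$. There cannot be two such factors, since that would give $2b<1+b$. So $v-\lambda u^b$ is an eigenfunction of $G$.

If $\{v=0\}\not\subset M$, replace $v$ by $v-\lambda u^b$. Otherwise $b=1$ and $\{u=0\}\not\subset M$, and we replace $u$ by $v-\lambda u$. Both replacements contradict maximality. ∎

Take $c$ slightly less than 2. By Corollary 4.3, $\lfloor cD\rfloor=M$. By Lemma 8.1, all elements of $\mathcal J(U,cD)$ have $\nu_1>\nu_1(uv)$. The function $uv$ transforms under $G$ like $du\wedge dv$, hence like an element of weight $\iota$. Lemma 5.1 gives $w\in A_\iota$ with
$$w|_U=uv+(\text{terms of higher $\nu_1$-weight}).$$

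Thus $T=\operatorname{div}w$ has a node at $p$, with $G$-invariant branches $C_1,C_2$. The valuation $\nu_1$ is monomial in their equations. So
$$\nu_1(D)>\nu_1(C_1)+\nu_1(C_2). \tag{8.1}$$
For every effective $D'$ containing neither branch, we also have
$$(D'\cdot C_1)_p\ge\frac{\nu_1(D')}{\nu_1(C_2)},\qquad (D'\cdot C_2)_p\ge\frac{\nu_1(D')}{\nu_1(C_1)}. \tag{8.2}$$

Since $\iota<q_0+q_1$, each monomial of $w$ is a variable or a power of $x_0$. As $T$ is reduced at $p$, the polynomial $w$ is a coordinate. By Corollary 5.2, we can complete it to coordinates $x,y,z,w$ with $p$ on the $z$-axis. Then
$$q_w=\iota,\qquad q_x+q_y+q_z=1 .$$

Put $F=f|_{w=0}$. Suppose $F$ is singular at a nonzero point whose nonzero coordinates all have weight at least $q$. Then $\partial f/\partial w$ does not vanish there. Since $f$ has no mixed quadratic terms, it follows that
$$\iota\le1-2q. \tag{8.3}$$
At $p$ this gives
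$$\iota\le1-2q_z=2q_x+2q_y-1\le4q_xq_y, \tag{8.4}$$
where the last step is $(1-2q_x)(1-2q_y)\ge0$.

Choose $D$ anew, so that it contains no component of $T$ outside $\Phi$. Use the notation of Lemma 4.1, and put $P_i=(D'\cdot C_i)_p$. If $C_i$ lies on $T_j$, the weighted Bézout theorem shows that the corresponding orbit has $|O|=q_xq_y/\delta_j$. Hence
$$\sum_{C_i\subset T_j}P_i\le\frac{\delta_j}{q_xq_y}\big(\iota+m_j(1-\iota)-\bar m\big). \tag{8.5}$$

### 8.2. The contradiction

**Both branches lie on one component $T_1$.** Then $T=T_1$. Otherwise $F/F_1$ is nonconstant and nonzero at $p$, so $\delta_1\le 1-q_z=q_x+q_y$. The irreducible polynomial $F_1\in(x,y)^2$ contains monomials $x^iz^a$ and $y^jz^b$ with $i,j\ge2$. This forces $F_1$ to be a quadratic form in $x,y$, which is reducible.

So $D=D'$ by Lemma 3.2. By (8.1) and (8.2), $P_1+P_2>4$. This contradicts (8.4) and (8.5).

From now on $C_1\subset T_1$ and $C_2\subset T_2\ne T_1$. By transversality we may assume that $F_1$ contains $yz^a$ and $F_2$ contains $xz^b$. Comparing weights gives $a+b\le1$. Up to symmetry $a=0$, and we take $F_1=y$.

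**The case $b=1$.** Here $T=T_1+T_2$, with $\delta_1=q_y\le\delta_2=1-q_y$. Up to a scalar, $F_2|_{y=0}=x(z+\lambda x^k)$, possibly with $\lambda=0$. At the zero of the second factor, (8.3) gives $\iota\le1-2q_x$. Together with (8.4) and $q_y\le1/2$, this yields
$$\iota\le q_y-|q_z-q_x|\le q_y-\frac{q_y(q_z-q_x)}{1-q_y}=\frac{2q_xq_y}{1-q_y}.$$
So both components satisfy $\delta_l\ge\iota$ and $\iota\delta_l\le2q_xq_y$.

By Lemma 3.2, we can write $\{i,j\}=\{1,2\}$ with $m_j=0$. Put $n=1-m_i\le1$. Then (8.5) gives
$$P_j\le\frac{\delta_j(\iota-m_i\delta_i)}{q_xq_y}\le2n,\qquad P_1+P_2\le\frac{\iota(\delta_j+n\delta_i)}{q_xq_y}\le2+2n .$$
Put $\beta=\nu_1(C_j)/\nu_1(C_i)$. By (8.1) and (8.2),
$$P_j>n+\beta,\qquad P_i>1+n/\beta .$$
Hence $\beta<n\le1$ and $\beta+n/\beta<1+n$. The last inequality says $(1-\beta)(n-\beta)<0$, a contradiction.

**The case $b=0$.** The remaining factor of $F$ has weight $q_z$ and is nonzero at $p$. So $F=xyz$ in suitable coordinates, with $\delta_1=q_y$ and $\delta_2=q_x$. Now (8.3) holds for $q=q_x,q_y,q_z$. Averaging two of these inequalities at a time gives $\iota\le q_x$ and $\iota\le q_y$.

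Put $n_i=1-m_i\ge0$. We use (8.5), then $m_1q_y+m_2q_x\le\bar m\le\iota$, and then (8.4):
$$\begin{aligned}
q_x(P_1-2n_2)&\le\iota+m_1(1-\iota-q_y)+m_2q_x-2q_x\\
&\le2(\iota-q_x)+m_1(1-\iota-2q_y)\\
&\le-2n_1(q_x-\iota)\le0 .
\end{aligned}$$
Thus $P_1\le2n_2$. By symmetry $P_2\le2n_1$.

By (8.1), $\nu_1(D')>n_1\nu_1(C_1)+n_2\nu_1(C_2)$. So (8.2) gives both
$$n_1\nu_1(C_1)<n_2\nu_1(C_2)\qquad\text{and}\qquad n_2\nu_1(C_2)<n_1\nu_1(C_1).$$
This is impossible. Hence $\partial$ does not exist, and Theorem A is proved. ∎

## 9. Proofs of the corollaries

**Corollary B.** If $d=a_i+a_j$, a cylinder exists by [DKKW, Theorem 3.1].

Conversely, let $Z\times\mathbb A^1\subset S$ be an anticanonical polar cylinder. We argue as in [KPZ1]. Since $-K_S=\mathcal O_S(\sum a_i-d)$, the cylinder is $\{h\ne0\}$ for some homogeneous $h\in A$. This remains true when $Z$ is replaced by a principal open subset.

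By well-formedness, only finitely many points of $S$ have a nontrivial stabilizer. After shrinking $Z$, the map $V^\circ\to S$ is therefore a $\mathbb G_m$-torsor over the cylinder, and after shrinking again it is trivial. Then $A_h=\mathbb C[Z][\lambda^{\pm1}][t]$, and $h^k\partial/\partial t$ is a nonzero LND of $A$ for large $k$. Theorem A gives $d=a_i+a_j$. ∎

**Corollary C.** The partial derivatives $f_i$ form a regular sequence. So $\operatorname{Der}A$ is generated by the Euler derivation $\mathcal E$ and the derivations $f_i\partial_j-f_j\partial_i$. The latter have weight $1-q_i-q_j>0$.

Let $\phi\in\operatorname{Aut}A$. The derivation $\phi\mathcal E\phi^{-1}$ is locally finite. If its top homogeneous component had positive weight, that component would be a nonzero LND. By Theorem A, $\phi\mathcal E\phi^{-1}$ is therefore a scalar multiple of $\mathcal E$. Comparing eigenvalues shows that the scalar is 1, so $\phi$ is graded. The graded automorphisms form a linear algebraic group with Lie algebra $\mathbb C\mathcal E$. ∎

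**Corollary D.** Let $R$ be the coordinate ring of the threefold and $\hat R$ the given completion. The weight filtration of $\hat R$ has associated graded ring $A$.

A nonzero LND of $R$ extends to a nonzero derivation of $\hat R$. Its part of lowest weight is a nonzero homogeneous derivation of $A$. Since $R$ is dense in $\hat R$, every homogeneous element of $A$ is the initial form of an element of $R$. So this derivation of $A$ is locally nilpotent, contrary to Theorem A. ∎
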